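# Maximal subgroups of exceptional groups with alternating socle: a shorter proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Craven proved that a maximal subgroup of an almost simple exceptional group of Lie type can have alternating socle only in degrees 6 and 7, and only for a short list of groups and primes. Starting from Litterick's theorem on non-generic subgroups, we prove this by a much shorter argument, which needs no new computer calculation. We also repair the case of Alt(8) in $E_7$ in characteristic 5, where a subgroup exists inside the Higman–Sims group.

The determination of the maximal subgroups of the finite exceptional groups has been reduced to a list of almost simple candidates. For alternating socles the main result is the following theorem of Craven [Cr].

**Theorem 1.** *Let $G$ be an almost simple exceptional group of Lie type in characteristic $p$, and let $M$ be a maximal subgroup of $G$ with $F^*(M)\cong\mathrm{Alt}(n)$, where $n\ge5$. Then either*

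1. *$n=6$, and $(G,p)$ is $(F_4,3)$, $(F_4,\ge7)$, $(E_6,\ge7)$, $(E_7,\ge5)$, $(E_8,2)$, $(E_8,3)$ or $(E_8,\ge7)$; or*
2. *$n=7$, and $(G,p)$ is $(E_7,5)$ or $(E_8,\ge3)$.*

Here $E_6$ includes ${}^2E_6$, and the Tits group counts as sporadic.

The existing proof has two layers. Litterick [Li] tabulated the possible composition factors of the socle on the minimal and adjoint modules, and so excluded $n\ge10$ and many smaller cases. Craven quotes this for $n\ge10$ and for $n=9$, $p\ge5$, and reads off a number of other cases from the tables. The bulk of [Cr] treats what is left, by listing composition factors and then examining submodules of projective modules in Magma.

We keep the first layer, stated as Theorem 1.1, and replace the second. From Litterick's tables we need only three cases. Like Craven, we also quote Lusztig's theorem on Alt(5) [Lu]. Both of these sources used a computer. We use no result of [Cr], and we do not reprove the finer information given there about the exceptions in Theorem 1.

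Our method has three parts.

- For Alt(5) and Alt(6) we use inequalities between dimensions of fixed spaces, which remove the need to list composition factors. For Alt(5) in coprime characteristic this idea is due to Serre (see [Lu, 1.3]).
- In characteristic 2 we restrict to Alt(7), whose principal block is very simple, and compare the result with the action of an involution in the centralizer of a 3-cycle.
- In characteristic 3 the centralizers of two commuting four-groups determine the unipotent class of a 3-cycle.

Two further ideas are Craven's: using Frobenius reciprocity to pass from Alt($n-1$) to Alt($n$), and using Alt(6) in Lemma 7.1.

One case needs more than simplification. The arXiv version of [Cr], which is the one we have consulted, asserts that for $p=5$ no Alt(8) in $E_7$ has factors $21^2,7^2$ on the minimal module. The subgroup Alt(8) of $HS<E_7(5)$ has these factors. Proposition 8.2 shows that Theorem 1 nevertheless holds here.

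Sections 1 to 4 contain the quoted results, the consequences of maximality, some lemmas on modules, and the local analysis in $E_8$. Section $n$ then treats Alt($n$).

## 1. Notation and preliminary results

We fix the following permutations, and put $E=\langle x,x'\rangle$.

| Label | Permutation | Label | Permutation |
|---|---|---|---|
| $t$ | $(1,2)(3,4)$ | $x$ | $(1,2,3)$ |
| $s$ | $(4,5)(6,7)$ | $x'$ | $(4,5,6)$ |
| $u$ | $(1,2,3,4,5)$ | $y$ | $xx'$ |
| $v$ | $(1,2,3,4)(5,6)$ | $w$ | $(1,2,3,4,5,6,7)$ |

The known maximal subgroups of the groups of types ${}^2B_2$, $G_2$, ${}^2G_2$, ${}^3D_4$ and ${}^2F_4$ satisfy Theorem 1 (see [Wi]). So let $\mathbf G$ be adjoint of type $F_4$, $E_6$, $E_7$ or $E_8$ over $k=\overline{\mathbb F}_p$, and let $G_0=O^{p'}(\mathbf G^\sigma)$ be the socle of $G$.

Let $L$ be the derived algebra of $\mathrm{Lie}(\mathbf G)$. It has dimension $52$, $78$, $133$ or $248$, less one for $(E_6,3)$ and $(E_7,2)$. Let $V$ be the module of dimension $26$, $27$ or $56$ for the simply connected group; we never use it for $(F_4,3)$. We regard the simply connected groups as a chain $F_4<E_6<E_7<E_8$. A *root* $\mathrm{SL}_m$ is one given by a subsystem of long roots.

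Simple modules are named by their dimensions, $P(S)$ is the projective cover of $S$, and $A/B$ has top $A$ and socle $B$. Traces are Brauer character values. We write $d_N(X)$, or $d(X)$, for $\dim N^X$. Characters, blocks and Brauer trees are taken from [At, MAt].

**Theorem 1.1** (Litterick [Li, Theorems 0, 2 and 8, and Chapter 6]).

(i) *Theorem 1 holds for all triples $(n,\mathbf G,p)$ outside the following table.*

| $n$ | $(\mathbf G,p)$ |
|---|---|
| 5 | all $\mathbf G$ with $p\le5$; $(E_7,\ge7)$, $(E_8,\ge7)$ |
| 6 | $(F_4,2)$, $(E_6,2)$, $(E_6,3)$, $(E_6,5)$, $(E_7,2)$, $(E_7,3)$, $(E_8,5)$ |
| 7 | $(E_6,3)$, $(E_6,5)$, $(E_8,2)$ |
| 8 | all $\mathbf G$ with $p=2$; $(E_7,3)$, $(E_7,5)$ |
| 9 | $(E_7,3)$, $(E_8,2)$, $(E_8,3)$ |

(ii) *If $\mathrm{Alt}(n)<\mathbf G$ fixes no non-zero vector of $L$, then its factors on $L$ are*

- *$15,13,10^2,(10^*)^2,6,1^3$ for $(7,E_6,3)$;*
- *$35^2,8$ for $(7,E_6,5)$;*
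- *$35^2,27,21^5,7^6,1^4$ for $(9,E_8,3)$.*

*For $p=5$, a subgroup $\mathrm{Alt}(7)$ of simply connected $E_6$ has factors $35^2,8$ on $L$ if and only if it has factors $13,8,6$ on $V$.*

We also need standard facts about single elements [CG, CW, La1, La2]. An element is *real* if it is conjugate to its inverse.

**Lemma 1.2.**

(i) *In every characteristic, an element of $\mathbf G$ of order $m$ has a centralizer of at least the following dimension.*

| $m$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|
| 2 | 24 | 38 | 63 | 120 |
| 3 | 16 | 24 | 43 | 80 |
| 4 | 12 | 20 | 33 | 60 |
| 5 | 12 | 16 | 27 | 48 |

*For $m=7$ the bound in $E_8$ is $36$.*

(ii) *Non-central real semisimple elements of the simply connected group have the following traces on $V$ and on the Lie algebra.*

| | order 2 | order 3 |
|---|---|---|
| $F_4$ | $(2,-4)$, $(-6,20)$ | $(8,7)$, $(-1,7)$, $(-1,-2)$ |
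| $E_6$ | $(3,-2)$, $(-5,14)$ | $(9,15)$, $(0,6)$, $(0,-3)$ |
| $E_7$ | $(\pm8,5)$ | $(20,34)$, $(2,7)$, $(2,-2)$, $(-7,7)$, $(-25,52)$ |
| $E_8$ | $24$, $-8$ | $77$, $14$, $5$, $-4$ |

*Let $\omega$ be a primitive cube root of unity. The four classes of order $3$ in $E_8$ contain the elements $\lambda(\omega)$, for primitive cocharacters $\lambda$ of norm $2,4,6,8$ respectively. Their centralizers are $E_7T_1$, $D_7T_1$, $E_6A_2$ and $A_8$.*

*Rational elements of order $5$ have trace $-2$, $3$ or $23$ on $L(E_8)$, and $23$ if they are rational in $E_7$. In $E_6$, real elements of order $4$ have trace at least $-1$ on $V$, and real elements of order $5$ have $d_V\ge5$.*

(iii) *Let $g$ have order $p$.*

- *If $p=2$, then $d_V(g)\ge15$ in $E_6$ and $d_L(g)\ge69$ in $E_7$.*
- *If $p=3$ and $g\in E_6$ has $d_V(g)\le10$, then $g$ acts freely on $V$.*
- *If $p=5$ and $g\in E_6$ has Jordan blocks $5^{15},3$ on $L$, then it has blocks $5^5,2$ on $V$.*
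- *If $p=5$ and $g\in E_8$ has $d_L(g)\le52$, then it has a block of size $4$ on $L$.*

**Lemma 1.3** (Scott [Sc]). *Let $g_1,g_2,g_3$ generate a group and have product $1$. If $N$ is a module with no trivial submodule or quotient, then $d(g_1)+d(g_2)+d(g_3)\le\dim N$.*

We apply this to generating triples of orders $(2,3,5)$ in Alt(5), and of orders $(2,4,5)$ and $(3,3,4)$ in Alt(6). For the last, take $x$ and $(1,4,5)(2,3,6)$.

**Lemma 1.4.** *Let $p\ne3$, and let $\mathrm{Alt}(6)<\mathbf G$.*

(i) *If $\mathbf G=E_8$, the pair $(a,b)$ of traces of $x$ and $y$ on $L$ is one of $(77,14)$, $(14,77)$, $(14,-4)$, $(-4,14)$, $(5,5)$.*

(ii) *If $\mathbf G=E_6$ and $E$ has non-abelian preimage in the simply connected group, then $d_L(E)\ge8$.*

*Proof.* (i) The group $E$ lies in a torus. The quadratic form $q(\lambda)=(\lambda,\lambda)/2 \bmod 3$ takes the values $1,2,0,1$ on the four classes. Since $x\sim x'$ and $xx'\sim xx'^{-1}$, we have $q(y)=2q(x)$.

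(ii) If $x$ has trace $-3$, then $x'$ permutes the three factors of $C_{\mathbf G}(x)^\circ=A_2^3$ cyclically, so $d_L(E)=8$. Otherwise $d_L(E)\ge(78+2\cdot6-6\cdot3)/9=8$. ∎

## 2. Consequences of maximality

From now on $M$ is a counterexample to Theorem 1 and $H=F^*(M)$. Thus $H\le G_0$, $M=N_G(H)$ and $C_G(H)=1$. Let $\tilde H$ be the perfect preimage of $H$ in the simply connected group. Let $\Gamma$ be the group of abstract automorphisms of $\mathbf G$ generated by $\sigma$ and by extensions of the elements of $M$.

The first lemma is standard.

**Lemma 2.1.**

(i) *$\Gamma$ normalizes no proper closed subgroup of $\mathbf G$ of positive dimension.*

(ii) *$H$ lies in no proper parabolic subgroup.*

(iii) *$C_{\mathbf G}(H)=1$.*

(iv) *$L$ and $V$ have no trivial $\tilde H$-submodule or quotient.*

*Proof.* (i) Otherwise $M=N_G(X^\sigma\cap G_0)$ for a maximal $\Gamma$-stable subgroup $X$ of positive dimension. These are listed in [LSS, LS], and none gives an alternating socle.

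(ii) If $H$ is not $\mathbf G$-completely reducible, it lies in a proper $\Gamma$-stable parabolic subgroup [LMS, Proposition 2.2]. If it lies in a proper Levi subgroup, then $C_{\mathbf G}(H)^\circ\ne1$. Both contradict (i).

(iii) The group $C=C_{\mathbf G}(H)$ is finite by (i). Since $C^\sigma\cap G_0=1$, the group $C^\sigma$ is abelian. If $C^\sigma=1$, then $C$ is soluble [Ro]. So if $C\ne1$, it has a non-trivial abelian $\Gamma$-stable subgroup $Z$, which is a $p'$-group by (ii) and the Borel–Tits theorem. Repeated use of Steinberg's theorem on semisimple automorphisms [St] shows that $C_{\mathbf G}(Z)$ has soluble component group. It contains $H$, so it has positive dimension, contrary to (i).

(iv) The stabilizer of a non-zero unstable vector lies in a proper parabolic subgroup [Ke]. By (ii), the restricted algebra $\mathrm{Lie}(\mathbf G)^H$ therefore has no non-zero nilpotent element, and is toral. Its centralizer contains a maximal torus, so it is zero by (i).

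The null cone of $V$ has codimension $2$ for $F_4$ and $1$ otherwise. Hence the fixed spaces of $\tilde H$ on $V$ and $V^*$ have at most that dimension. If they are not zero, their common stabilizer has dimension at least $52-48$, $78-52$ or $133-55$, contrary to (i).

For $(F_4,2)$ we argue differently, because $\Gamma$ may involve a graph morphism. Here $V$ is an ideal of $L$, and $L/V$ is its graph twist $V'$. If $V^H\ne0$, it is toral, and its centralizer contains the long root $D_4$. This centralizer has at most two images under $\Gamma$, and their intersection has dimension at least $28+28-52$. So $V^H=0$ by (i), and $V'^H=0$ by symmetry. ∎

The next lemma uses the method of [LST, Lemma 1.14].

**Lemma 2.2.** *Let $\mathbf G\ne E_8$, let $\tilde H=H$ be $\mathrm{Alt}(8)$ or $\mathrm{Alt}(9)$, and suppose that $H$ is reducible on $V$.*

(i) *If $p\ne3$, then neither $x$ nor $y$ has trace $77$ on $L(E_8)$.*

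(ii) *If $(\mathbf G,p)=(E_7,3)$, then $x$ does not lie in a root $\mathrm{SL}_3$.*

*Proof.* In (i), such an element is $\alpha^\vee(\omega)$ for a long root $\alpha$. The weights of $\alpha^\vee$ on $V$ are $0,\pm1$, so this torus stabilizes every $H$-submodule.

In (ii), $V$ is a sum of natural, dual and trivial modules for $\mathrm{SL}_3$. So the one-parameter group $\exp(\xi\log x)$ acts by polynomials in $x$, and again stabilizes every $H$-submodule.

The common stabilizer of all $H$-submodules now contradicts Lemma 2.1(i). For $(F_4,2)$, the element has trace $8$ on $V$ and $-1$ on $V'$, so $\Gamma$ involves no graph morphism. ∎

**Lemma 2.3.** *Let $\mathbf G=E_7$, and let $\tilde H$ be $\mathrm{SL}_2(5)$ or $\mathrm{SL}_2(9)$, with $p=5$ or $3$ respectively. If $\Gamma$ preserves the isomorphism class of a $2$-dimensional simple module $W$, then $W$ is not a submodule of $V$.*

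*Proof.* Use $W$ to embed $H$ diagonally in the centralizer $E_7\mathrm{SL}_2$ of an involution $z\in E_8$. Then $H$ has no fixed vectors on $\mathrm{Lie}(E_7\mathrm{SL}_2)$. So $U=L(E_8)^H$ equals $(V\otimes W)^H$, and $z$ acts on it as $-1$.

Suppose that $U$ has a non-zero nilpotent element. Its Kempf parabolic contains $H$ and $z$, and so meets $E_7\mathrm{SL}_2$ in a proper parabolic subgroup. As $W$ is simple, this contradicts Lemma 2.1(ii). Hence $U$ is toral.

The element $z$ interchanges the non-zero weight spaces of $U$ in pairs, so it has trace $24$ on the zero weight space. Thus $C_{E_8}(U,z)$ has dimension at least $24$, and $C_{E_7}(U)$ has dimension at least $21$. The latter group fixes pointwise the sum of all submodules of $V$ isomorphic to $W$. This sum is $\Gamma$-stable, so it is zero by Lemma 2.1(i). ∎

## 3. Modules for alternating groups

In this section a *self-dual* module is one with a non-degenerate invariant symmetric form.

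**Lemma 3.1.** *Let $p\mid n$, and let $D$ be the simple $\mathrm{Alt}(n)$-module of dimension $n-2$ in the permutation module. Let $N$ be self-dual with no non-zero fixed vector, and put $d=d_N(\mathrm{Alt}(n-1))$. For $f\in N^{\mathrm{Alt}(n-1)}$ let $f_1,\dots,f_n=f$ be its images. Then all the differences $f_i-f_j$ span a totally isotropic submodule $W\cong D^d$. In particular $D$ occurs at least $2d$ times in $N$.*

*Proof.* We have $\sum f_i=0$, so the differences span a copy of $D$ when $f\ne0$. This embeds $N^{\mathrm{Alt}(n-1)}$ in $\mathrm{Hom}(D,N)$. Given a second vector $f'$, we have
$$(f_1,f_1')+(n-1)(f_1,f_2')=0.$$
So $(f_i,f_j')$ is independent of $i$ and $j$. ∎

**Lemma 3.2.** *Let $p=2$ or $5$, and let $N$ be an $\mathrm{Alt}(6)$-module with no trivial submodule or quotient. Then*
$$d(E)+2d(v)+2d(u)\le\dim N.$$
*If $p=5$, all Jordan blocks of $u$ on $N$ have odd size.*

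*Proof.* Equality holds for every non-trivial ordinary irreducible character, and hence for projective $N$. So assume that $N$ lies in the principal block.

For $p=2$, the simple modules $1,4_1,4_2$ satisfy
$$2d(x)+2d(y)=\dim N+d(E)+2d(u).$$
Hence so does $N$. Now apply Lemma 1.3 to the $(3,3,4)$-triple.

For $p=5$, the Brauer tree shows that the non-projective indecomposable summands of $N$ are $8$ and $8/8$. On these $u$ has blocks $5,3$ and $5^3,1$, and equality holds. ∎

For $p=3$ and an Alt(6)-module $N$, put
$$\Delta=\dim N-d(t)-d(v)-d(u).$$
Let $r$ be the number of summands $P(1)=1/4/1$ in the restriction to Alt(5). Let $n_2$ be the number of Jordan blocks of $x$ of size $2$. Let $n_\pm$ be the multiplicities of the eigenvalues $\pm1$ of an involution inverting $x$ on the blocks of size $1$, that is, on $N^x/(N^x\cap(x-1)N)$.

**Lemma 3.3.** *We have*
$$3r=\tfrac12\big(3d(t)+3d(u)-2\dim N\big)-2n_++n_--n_2.$$
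*If $N$ has no trivial submodule or quotient, then $2r\le\Delta$.*

*Proof.* The formula is checked on the indecomposable Alt(5)-modules $1$, $4$, $1/4$, $4/1$, $P(1)$, $P(4)$, $3$ and $3'$.

Of the projective Alt(6)-modules that can be summands of $N$, the module $P(4)$ has $r=1$ and $\Delta=2$, and the others have $r=0$. By Lemma 1.3 it therefore suffices to prove that $r=0$ when $N$ has no projective summand.

The projective indecomposables of the principal block have Loewy length $5$ [AJL]. So $\mathrm{rad}\,N/(\mathrm{rad}\,N\cap\mathrm{soc}\,N)$ has Loewy length at most $2$. The same holds on restriction to Alt(5), because the simple modules of the block remain simple. But an Alt(5)-submodule $1/4/1$ would lie in $\mathrm{rad}\,N$ and meet $\mathrm{soc}\,N$ trivially. ∎

For the rest of this section $p=2$ and $K=\mathrm{Alt}(7)$. The principal block has simple modules $1,14,20$, and the other block has $4,4^*,6$. By [Er],
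$$P(1)=1/(14/1/20\oplus20/1/14)/1,$$
$$P(14)=14/(1/20/1\oplus14)/14,\qquad P(20)=20/1/14/1/20.$$

Choose primitive idempotents $e_S\in kK$. For a module $N$ put $N_S=e_SN$, whose dimension is the multiplicity $m_S$ of $S$. The arrows of the quiver give maps
$$\alpha:N_1\to N_{14},\quad \alpha':N_{14}\to N_1,\quad \beta:N_1\to N_{20},\quad\beta':N_{20}\to N_1,$$
with $\alpha\alpha'=0$, $\beta\beta'=0$ and $N^K=\ker\alpha\cap\ker\beta$.

If $N$ is self-dual, then $\alpha$ and $\alpha'$ have the same rank, as do $\beta$ and $\beta'$. Moreover $\mathrm{im}\,\alpha'+\mathrm{im}\,\beta'$ has codimension $d(K)$ in $N_1$.

**Lemma 3.4.** *Let $N$ be a self-dual $K$-module.*

(i) *$d(K)\ge m_1-m_{14}-m_{20}$ and $6d(K)\ge3m_1-2m_{14}-2m_{20}$.*

(ii) *If $d(K)=0$, then $\alpha'$ has rank $m_1/2$, and $m_{14}\ge3(m_1-m_{20})$.*

*Proof.* The first inequality is clear. Suppose that $d(K)=0$. Then $N_1=\mathrm{im}\,\alpha'\oplus\mathrm{im}\,\beta'$. Each of $\alpha,\beta$ kills one summand and is injective on the other, so all four maps have rank $m_1/2$.

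Let $i$ and $j$ be the ranks of $\alpha'\alpha$ and $\beta'\beta$. Sylvester's inequality gives $i\ge m_1-m_{14}$ and $j\ge m_1-m_{20}$. The path $\beta'\beta\alpha'\alpha$ spans the socle of $P(1)$, so it acts as zero. Thus $\beta'\beta$ kills $\mathrm{im}\,\beta'\oplus\mathrm{im}\,\alpha'\alpha$, and $i+j\le m_1/2$. This gives $3m_1\le2m_{14}+2m_{20}$.

The path $\alpha\beta'\beta\alpha'$ spans the socle of $P(14)$ and has rank $j$. So $P(14)^j$ is a summand of $N$, and $m_{14}\ge3j$. This proves (ii).

For general $N$, the module $[N,K]/([N,K]\cap N^K)$ is self-dual, has no fixed vectors, and has at least $m_1-2d(K)$ trivial factors. The second inequality of (i) follows. ∎

Write $N_\omega$ for the $\omega$-eigenspace of $x$. The involution $s$ commutes with $x$. It acts freely on $S_\omega$ for every simple $K$-module $S$ other than $6$, because it acts freely on $4$, while $20$ is a summand of $4\otimes6$ and $14_\omega=(4\otimes4^*)_\omega$. The space $6_\omega$ is a line.

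Let $\delta(N)\ge0$ be the amount by which the rank of $1+s$ on $N_\omega$ exceeds the sum of its ranks on the $S_\omega$, where $S$ runs over the $K$-composition factors of $N$. If $s$ has $\theta$ Jordan blocks of size $1$ on $N_\omega$, then
$$2\delta(N)=m_6-\theta.\tag{3.1}$$

**Lemma 3.5.** *Let $N$ be a self-dual $\mathrm{Alt}(8)$-module with no non-zero fixed vector. If $N^K\subseteq(1+s)N$, then $\delta(N)\ge2d(K)$.*

*Proof.* Put $d=d(K)$, and let $W\cong6^d$ be as in Lemma 3.1. The principal block component of $N{\downarrow_K}$ is orthogonal to $W$, so $N^K\subseteq(1+s)W^\perp$.

For $f\in N^K$, the vectors $f_1,f_2,f_3$ are images of $f=f_8$ under elements centralizing $s$. Hence $W_\omega\subseteq(1+s)W^\perp$. As $s$ is trivial on $W_\omega$, we obtain $\delta(W^\perp)\ge d$.

The same holds with $\omega^2$ in place of $\omega$, so $\delta(N/W)\ge d$ by duality. Finally $\delta(N)\ge\delta(N/W)+d$, again because $W_\omega\subseteq(1+s)N$. ∎

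## 4. Alternating subgroups of $E_8$

The results of this section do not assume maximality, and $L=L(E_8)$ throughout.

First let $p=2$ and $K=\mathrm{Alt}(7)<E_8$. Let $a,b,c,e$ be the traces of $x,y,u,w$ on $L$. All four are rational. By Lemma 1.2 we have $c\in\{-2,3,23\}$, $e\ge3$ and $e\equiv3\pmod7$. Inner products with the projective characters give
$$m_1=\frac{248+14c+20e}{35},\qquad m_{14}+m_{20}=\frac{248-7b+6e}{21},$$
$$m_{20}=\frac{248-5a-5b+9c}{45},\qquad m_6=\frac{248+7a+28b-36e}{63},$$
$$m_4=\frac{248+35b-21c-15e}{105}.$$

**Lemma 4.1.**

(i) *$d_L(K)\ge(b-2)/9$.*

(ii) *If $b=77$, then $m_6\le10$ and $d_L(K)\ge35$.*

(iii) *If $b=-4$, then $c\ne23$ and $m_6=2$, and $(m_1,m_{14},m_{20})$ is $(8,10,4)$ or $(10,9,5)$.*

*Proof.* For (i), use Lemma 3.4(i) and
$$3m_1-2m_{14}-2m_{20}=\frac{70b+126c+120e-248}{105}\ge\frac{2(b-2)}3.$$

In (ii) and (iii) we have $a=14$, by Lemma 1.4. In (ii), the inequality $m_{14}+m_{20}\ge0$ forces $e\ge52$, and then $m_6\le10$ and $m_1-m_{14}-m_{20}\ge35$. In (iii), $m_6\ge0$ forces $e=3$, and then $m_4\ge0$ forces $c\le3$. ∎

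**Lemma 4.2.** *Let $p=2$ and $\mathrm{Alt}(8)<E_8$, and let $A\cong\mathrm{Alt}(5)$ act on $\{4,\dots,8\}$. Then $(a,b)\ne(5,5)$. If $(a,b)=(-4,14)$, then:*

- *$A$ has four factors of dimension $2$ and one trivial factor on the natural module for $C(x)=A_8$;*
- *$s$ acts freely on $L^x$;*
- *$m_6=4+2\delta(L)\le8$.*

*Proof.* Suppose that $(a,b)=(5,5)$. Then $L_\omega=3\otimes27$ for $C(x)=A_2E_6$. The element $(1,2)(4,5)$ induces a graph automorphism of $A_2$, and interchanges the two $2$-dimensional simple $A$-modules. A non-trivial $3$-dimensional $A$-module has exactly one of these as a factor, so $A$ acts trivially on $3$. Lemma 1.2(iii) now gives $\theta\ge9$. But $m_6\le5$, contrary to (3.1).

Let $(a,b)=(-4,14)$, so that $m_6\le8$. If $Y$ is the natural module for $\mathrm{SL}_9$, then $L^x=\mathfrak{sl}(Y)$ and $L_\omega=\Lambda^3Y$, up to duality.

Suppose that $x'$ has each of $\omega,\omega^2$ as an eigenvalue $j$ times on $Y$. Then $x'=\lambda(\omega)$ with $\lambda$ of norm $2j$. Since $x'$ has trace $-4$, we get $j=4$. So $x'$ fixes only a line in $Y$, which gives the stated factors.

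It follows that $s$ has blocks $2^4,1$ on $Y$. Hence it acts freely on $\mathfrak{sl}(Y)$, and has four blocks of size $1$ on $\Lambda^3Y$. Now apply (3.1). ∎

**Lemma 4.3.** *Let $p=3$ and $\mathrm{Alt}(8)<E_8$, and suppose that $t$ has trace $24$. Let $R_I$ be the normal four-group of $\mathrm{Alt}(I)$, where $I=\{1,2,3,4\}$. Then $x$ is a regular unipotent element of the root $\mathrm{SL}_3$ that centralizes $(C(R_I)^\circ)'=E_6$.*

*Proof.* Put $J=\{5,6,7,8\}$, and define $R_J$ similarly. Put
$$\hat x=(5,6,7),\qquad \pi=(1,2)(5,6),\qquad \rho=(1,5)(2,6)(3,7)(4,8).$$
Then $\pi$ inverts $x$ and $\hat x$, while $\rho$ interchanges them and commutes with $\pi$.

**Step 1: Decomposing $x$.** The involutions of trace $24$ are the elements $\alpha^\vee(-1)$. So $R_I$ lies in a root subgroup $A_I\cong\mathrm{SL}_3$, and $C(R_I)^\circ=T_2E_6$ with $E_6=C(A_I)$. This $E_6$ contains $R_J=\mathrm{Alt}(J)'$, and hence contains $A_J$. Therefore $C(A_IA_J)^\circ=B_1B_2$, where each $B_i$ is a root $\mathrm{SL}_3$. As $p=3$, the product $A_IA_JB_1B_2$ is direct.

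Write $x=x_Ix_0$ with $x_I\in A_I$ and $x_0\in E_6$. The element $x_I$ permutes the eigenspaces of $R_I$ cyclically, so it is regular. The element $x_0$ is unipotent and centralizes $R_J$, so it lies in $B_1B_2$.

Similarly $\hat x=x_J\hat x_0$. The elements $x_0$ and $\hat x_0$ commute, are inverted by $\pi$, and are interchanged by $\rho$. We must show that they are trivial.

**Step 2: The action of $\pi$.** The normalizer of $A_2^4$ is $A_2^4.\mathrm{GL}_2(3)$. An involution that normalizes $A_I$ and $A_J$ and interchanges $B_1$ and $B_2$ induces a graph automorphism on exactly one of $A_I,A_J$. Since $\pi$ commutes with $\rho$, it must therefore normalize all four factors.

So $\pi$ is either inner on all four or a graph automorphism on all four. In the second case its trace is $-8$. Thus $\pi\in A_IA_JB_1B_2$.

An involution with $1,2,3,4$ non-trivial components has trace $24,-8,24,-8$ respectively. The components of $\pi$ in $A_I$ and $A_J$ are non-trivial, so we may assume that $\pi$ centralizes $B_2$ but not $B_1$. Then $x_0,\hat x_0\in B_1$, and $\rho$ normalizes $B_1$.

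**Step 3: $\rho$ induces a graph automorphism on $B_1$.** The elements $t$, $\pi$ and $(5,6)(7,8)$ lie in a maximal torus of $A_2^4$. They generate a group of order $8$ containing six conjugates of $t$. The corresponding roots form a system of type $A_3$, with simple roots $\alpha_1,\alpha_2,\alpha_3$ belonging to the three generators.

The group Alt(4) permuting the pairs $\{1,2\},\dots,\{7,8\}$ acts on this system. Having no subgroup of index $2$, it acts through the Weyl group. Its element $\rho$ interchanges $\pm\alpha_1$ with $\pm\alpha_3$ and is not the diagram automorphism. Hence $\rho(\alpha_2)=-\alpha_2$.

By Step 2, $\alpha_2$ is a weight of the $27$-dimensional module for $A_IA_JB_1$, or of its dual. So $\alpha_2^\vee$ projects to a minuscule coweight of $B_1$, which no inner automorphism inverts.

**Step 4: Contradiction.** Suppose that $x_0\ne1$. The matrices $\log x_0$ and $\log\hat x_0$ are negated by $\pi$. In the block form given by the eigenspaces of $\pi$, they are therefore
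$$\begin{pmatrix}0&\xi\\ \phi&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&\hat\xi\\ \hat\phi&0\end{pmatrix},$$
with $\xi,\hat\xi$ columns and $\phi,\hat\phi$ rows of length $2$. They commute, so $\xi\hat\phi=\hat\xi\phi$.

By Step 3, $\rho$ interchanges the two off-diagonal blocks. It follows that all four vectors are non-zero, that $x_0$ is regular, and that the two matrices are proportional. As $\rho^2=1$, we get $\hat x_0=x_0^{\pm1}$.

Thus one of the conjugate elements $x\hat x$ and $x\hat x^{-1}$ centralizes $B_1B_2$, and the other acts on $B_1$ as a regular unipotent element. Both act freely on $[L,R_IR_J]$. The complement $L^{R_IR_J}$ is the Lie algebra of $T_4B_1B_2$. On it, $g-1$ has rank at most $4$ for the first element $g$. For the second, it has rank $5$ on $\mathrm{Lie}(B_1)$ alone. This is a contradiction. ∎

## 5. Alt(5)

**Proposition 5.1.** *There is no counterexample with $n=5$ and $p\ge7$.*

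*Proof.* Here $\mathbf G$ is $E_7$ or $E_8$. Lusztig [Lu, 1.10 and 4.5] proves that $\mathbf G$ has exactly one class of subgroups Alt(5) with finite centralizer.

For $E_8$, embed Alt(5) in $A_4A_4$, acting irreducibly on both natural modules. For $E_7$, do the same in $A_2A_5$, using the double cover for the second factor. Neither subgroup has a fixed vector on $L$, since $\Lambda^2(5)$ does not involve $5$ and $\Lambda^2(6)$ involves no module of dimension $3$.

So $H$ is conjugate to this subgroup. It then centralizes an element of order $5$ or $3$, contrary to Lemma 2.1(iii). ∎

**Proposition 5.2.** *There is no counterexample with $n=5$ and $p\le5$.*

*Proof.* An element of order $p$ has $d_L\ge\dim L/p$. Together with Lemma 1.2(i), this gives the following lower bounds for $d_L(t)+d_L(x)+d_L(u)$.

| $p$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|
| 2 | $26+16+12$ | $39+24+16$ | $66+42+26$ | $124+80+48$ |
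| 3 | $24+18+12$ | $37+26+15$ | $63+45+27$ | $120+83+48$ |
| 5 | $24+16+12$ | $38+24+16$ | $63+43+27$ | $120+80+50$ |

These exceed $\dim L$, contrary to Lemma 1.3, unless $p=5$ and $\mathbf G\ne E_8$. In those cases they equal $\dim L$, so $d_L(t)$ takes its least value.

For $F_4$ and $E_6$, the corresponding sum on $V$ is then at least $14+8+6>26$ or $15+9+6>27$.

For $E_7$ we get $\tilde H=\mathrm{SL}_2(5)$, whose faithful simple modules are $2$ and $4$. By Lemma 2.3 and the Brauer tree, $V$ is a sum of copies of $4$ and $P(4)=4/2/4$. The element $x$ has trace $1$ on each, so its trace on $V$ lies between $6$ and $14$. This contradicts Lemma 1.2(ii). ∎

## 6. Alt(6)

If $\mathbf G=E_6$ and $p$ is odd, then $t$ has trace $3$ on $V$. Otherwise it has trace $14$ on the Lie algebra, and the $(2,4,5)$-triple violates Lemma 1.3 on $L$. So $d_V(t)=15$ and $d_V(v)\ge7$ whenever $\tilde H=H$.

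**Proposition 6.1.** *There is no counterexample with $n=6$ and $p=2$ or $5$.*

*Proof.* We contradict Lemma 3.2, bounding $d(E)$ by means of the traces of elements of order $3$. For $p=2$ we use $2d(v)\ge d(t)$ and $4d(v)\ge\dim N$.

| Case | $N$ | Lower bound for $d(E)+2d(v)+2d(u)$ |
|---|---|---|
| $(F_4,2)$ | $L$ | $4+26+24>52$ |
| $E_6$, $\tilde H\ne H$ | $L$ | $8+40+32>78$ |
| $(E_6,2)$, $\tilde H=H$ | $V$ | $3+16+10>27$ |
| $(E_6,5)$, $\tilde H=H$ | $V$ | $3+14+12>27$ |
| $(E_7,2)$ | $L$ | $12+69+52>132$ |

The second line uses Lemma 1.4(ii).

For $(E_8,5)$ we have $d_L(E)\ge24$ and $d_L(v)\ge60$, so $d_L(u)\le52$. Then $u$ has a block of size $4$, which Lemma 3.2 forbids. ∎

**Proposition 6.2.** *There is no counterexample with $n=6$ and $p=3$.*

*Proof.* Let $\mathbf G=E_6$. On $V$ we have $\Delta\le27-15-7-5=0$, so $r=0$ and $d(u)=5$. The $(3,3,4)$-triple gives $d(x)+d(y)\le20$. After applying an automorphism of $H$ we may assume that $d(x)\le10$, so $x$ acts freely. The formula in Lemma 3.3 now gives $r=1$, a contradiction.

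Let $\mathbf G=E_7$. There are three cases.

**Case 1: $\tilde H=\mathrm{SL}_2(9)$.** The faithful simple modules are $2,2',6,6'$, and $P(6)=6/2/2'/2/6$ is uniserial, as is $P(6')$ [AJL]. A faithful module with no $2$-dimensional submodule or quotient therefore has dimension divisible by $6$. So $V$ has a $2$-dimensional submodule.

By Lemma 2.3, $\Gamma$ interchanges $2$ and $2'$, and hence also $6$ and $6'$. It follows that a preimage $\tilde v$ of $v$ has trace $0$ on $V$.

Write $\tilde v=\lambda(\zeta)$, with $\zeta$ of order $8$. All weights of $\lambda$ on $V$ are odd, so $(\lambda,\lambda)\equiv6\pmod 8$. The sum of their squares, taken over the $28$ opposite pairs, is $6(\lambda,\lambda)\equiv4\pmod{16}$.

Trace $0$ means that fourteen pairs are $\pm1$ and fourteen are $\pm3$ modulo $8$. This makes the sum $14+14\cdot9\equiv12\pmod{16}$, a contradiction.

In the remaining cases $\tilde H=H$, so $d_L(t)=69$. Thus $d_L(v)\le37$ and $\Delta(L)\le4$.

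**Case 2: $t$ has trace $8$ on $V$.** Then $t$ is the central involution of the factor $A_1$ of $C(t)=A_1D_6$.

If $v$ centralizes this factor, its centralizer is $A_1\mathrm{GL}_6$, of dimension $39$. So it does not, and its component in $D_6$ has square $1$. This component is not central, as $d_L(v)\ne67$. Hence $d_L(v)=35$ and $d_V(v)=16$.

Lemma 1.3 now gives $d_L(u)\le29$ and $d_V(u)\le8$. So $u$ fixes a subspace of $L(E_8)$ of dimension at most $29+3+16=48$, and $C_{E_8}(u)=A_4A_4$. Since $E_7$ is the centralizer of a root $\mathrm{SL}_2$, we get $C_{E_7}(u)\ge A_4A_2T_1$. This has dimension $33$, a contradiction.

**Case 3: $t$ has trace $-8$ on $V$.** The normal four-group $R$ of Alt(4) has connected centralizer $A_1^3D_4$, with $R=Z(D_4)$. The element $x$ permutes the three factors $A_1$ and induces a triality on $D_4$. So all its non-free blocks on $L$ lie in $\mathrm{Lie}(D_4)$.

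There are two classes of such automorphisms of order $3$ [GLS, 4.9.2]: the standard triality, with centralizer $G_2$, and its product with a commuting root element. Restricting to $A_1^4<D_4$ shows that their blocks are $3^7,1^7$ and $3^8,2^2$ respectively.

In the first case, the blocks of size $1$ afford the $7$-dimensional quotient of $\mathrm{Lie}(G_2)$. The involution $\pi=(1,2)(5,6)$ normalizes $R$ and inverts $x$.

If $\pi$ centralized $G_2$, it would centralize $B_3<D_4$, and so $d_L(\langle R,\pi\rangle)\ge21+4$. But $\langle R,\pi\rangle$ is dihedral of order $8$, so this dimension is $(d_L(v)+5)/2\le21$. Thus $\pi$ induces an involution of $G_2$, and $(n_+,n_-)=(3,4)$.

In both cases Lemma 3.3 gives
$$3r\ge\tfrac12(207+81-266)-2=9.$$
So $2r>\Delta(L)$, a contradiction. ∎

## 7. Alt(7)

The proof of the first lemma follows Craven's treatment of this case.

**Lemma 7.1.** *Let $p=5$, and let $K\cong\mathrm{Alt}(7)$ be a subgroup of simply connected $E_6$ with factors $13,8,6$ on $V$. Up to a graph automorphism, $V{\downarrow_K}$ is the indecomposable module $8/(6\oplus13)$. The subgroups acting in this way form one conjugacy class and have centralizer $Z(E_6)$. Each lies in a subgroup $\mathrm{PGL}_3$ stabilizing $\mathrm{soc}(V{\downarrow_K})$.*

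*Proof.* The factors on $L$ are $35^2,8$, and $35$ is projective. So $u$ has blocks $5^{15},3$ on $L$, and $5^5,2$ on $V$.

Hence $V$ has only one non-projective summand on restriction to $K$ or to $J=\mathrm{Alt}(6)$. The Brauer tree of $K$ has edges $1,13,8,6$ in that order, which gives the first claim. It also follows that $V{\downarrow_J}=5\oplus5'\oplus Y$, where $Y=8/(1\oplus8)$ is indecomposable. Thus $J$ and $K$ have the same $19$-dimensional socle on $V$.

The group $J$ fixes a vector of $V$ and none of $V^*$. So the quadratic map $V\to V^*$ vanishes on this vector, and $J$ lies in a $D_5$-parabolic subgroup.

Its image in the Levi factor acts on the natural module as $5\oplus5'$, and is therefore unique up to conjugacy. The unipotent radical is the module $8/8$, which has $1$-dimensional first cohomology. The class of $J$ is non-zero, since $V{\downarrow_J}$ has no trivial summand, and the centre of the Levi factor is transitive on non-zero classes. So $J$ is unique up to conjugacy.

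There is a maximal connected subgroup $A\cong\mathrm{PGL}_3$ of $E_6$ whose factors on $V$ are a submodule $19$ and a quotient $8$, and $N(A)/Z(E_6)=A.2$ [LS]. It contains one class of subgroups Alt(7), and these have factors $13,8,6$ and trivial centralizer in $A.2$.

Conjugate $J$ into such an Alt(7). Then $\mathrm{soc}(V{\downarrow_K})$ is the $A$-submodule $19$. So $K$ and its centralizer normalize $A$, and the lemma follows. ∎

**Proposition 7.2.** *There is no counterexample with $n=7$ and $p$ odd.*

*Proof.* Here $\mathbf G=E_6$, and Theorem 1.1(ii) gives the factors on $L$.

Let $p=5$. Then $d_L(E)=6$, so $\tilde H=H$ by Lemma 1.4(ii), and Lemma 7.1 applies. The socles of $V$ and $V^*$ have different dimensions, so $\Gamma$ involves no graph automorphism. The stabilizer of the socle of $V$ now contradicts Lemma 2.1(i).

Let $p=3$, and let $N$ be the principal block component of $L$ with its simple summands removed. The factor $13$ occurs once in a self-dual module, so it is not in the socle of $N$. Thus $N$ embeds in a sum of copies of $P(10)$ and its dual, where
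$$P(10)=10/1/(10^*\oplus13)/1/10$$
by [Sp]. It has no projective summand, as $P(10)\oplus P(10^*)$ involves $13$ twice.

Since $N$ has no trivial quotient, it has at most three socle layers, and all its trivial factors lie in the second. By self-duality its socle contains at most two of the four factors of dimension $10$. So $N$ has at most two trivial factors, whereas $L$ has three. ∎

**Proposition 7.3.** *For $p=2$, every subgroup $\mathrm{Alt}(7)$ of $E_8$ fixes a non-zero vector of $L$. Hence there is no counterexample with $n=7$ and $p=2$.*

*Proof.* If $b\ne-4$, use Lemma 4.1(i). If $b=-4$, then $m_{14}<3(m_1-m_{20})$ by Lemma 4.1(iii), and we use Lemma 3.4(ii). ∎

## 8. Alt(8)

**Lemma 8.1.** *Let $p=3$ or $5$. Every subgroup $\mathrm{Alt}(8)$ of adjoint $E_7$ lifts to the simply connected group. Its factors on $V$ are those of $X\oplus X$, for some module $X$ of dimension $28$.*

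*Proof.* The group $2{\cdot}\mathrm{Alt}(8)$ contains $Q_8\circ Q_8$, and so has involutions conjugate to their negatives. These would have trace $0$ on $V$, contrary to Lemma 1.2(ii).

The simple modules of dimension at most $56$ are orthogonal, apart from a dual pair of dimension $45$. As $V$ is symplectic, every multiplicity is even. ∎

**Proposition 8.2.** *There is no counterexample with $n=8$ and $p=5$.*

*Proof.* Here $\mathbf G=E_7$. The traces of $x$ and $y$ on $V$ are even, so each is $2$ or $20$. By Lemma 2.2 both are $2$.

The simple modules of dimension at most $28$ have the following dimensions and traces of $x$ and $y$:
$$(1,1,1),\ (7,4,1),\ (13,-2,1),\ (20,5,-1),\ (21,6,0),\ (21,-3,0).$$
So $X$ has factors $7$ and $21$, the latter being the last module listed.

By [KMR] we have $\mathrm{Sym}(8)<HS<E_7(5)\le G_0$. Let $H_0$ be the derived group of this Sym(8). In $HS$ the elements $x$ and $y$ are conjugate, and by Lemma 1.4(i) they do not both have trace $20$. So $H_0$ has the same factors as $H$, and Steps 1 and 2 below apply to both groups.

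**Step 1: $K=\mathrm{Alt}(7)$ determines a submodule.** The Brauer tree shows that $V$ has a submodule $7$, since the alternative is a summand $P(21)$, of dimension $70$. On restriction to $K$, the module $7$ becomes $1\oplus6$, and $21$ has factors $13,8$. So $K$ fixes a vector.

By [LSx, Lemma 4.3], a perfect group fixing a non-zero vector of $V$ either lies in an $E_6$-parabolic subgroup or has an $11$-dimensional subquotient on $V$. The factors of $K$ exclude the second case. Thus $K$ lies in an $E_6$-parabolic subgroup $P$, and Lemma 7.1 applies to its image $\bar K$ in $E_6$.

In particular $V{\downarrow_K}$ has an indecomposable subquotient with factors $13,8,6$. So $6\oplus6$ is not a submodule, since by self-duality it would be a summand. As $V^K\cong\mathrm{Hom}_H(7,V)$, it follows that $V$ has a unique submodule $U\cong7$, and that $d_V(K)=1$. Moreover $U$ is the sum of all $K$-submodules isomorphic to $1$ or $6$.

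**Step 2: $K$ is unique up to conjugacy, and $C_{\mathbf G}(K)=1$.** Since $d_V(K)=1$, the group $K$ lies in no Levi factor of $P$.

The unipotent radical of $P$ is a $27$-dimensional module for $\bar K$. By the Brauer tree, its first cohomology has dimension $1$ if $13$ is in its socle, and is zero otherwise. This determines which of the two classes in Lemma 7.1 contains $\bar K$. The centre of the Levi factor acts regularly on the non-zero cohomology classes, so $K$ is unique up to conjugacy.

An element centralizing $K$ fixes the line $V^K$, and so lies in $P$. By Lemma 7.1 its image in the Levi factor is central. This image fixes the class of $K$, so it is trivial. Finally, $\bar K$ has no fixed points on the unipotent radical.

**Step 3: Contradiction.** By Step 2 there is $g\in\mathbf G$ with $K<H_0^g$. Both copies of Alt(7) are centralized by $\sigma$, and $C_{\mathbf G}(K)=1$, so $g\in\mathbf G^\sigma$. Hence $HS^g<G_0$.

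By Step 1, $H_0^g$ stabilizes $U$. The stabilizer of $U$ in $G$ is proper and contains $M$, so it equals $M$. Therefore $H_0^g=H$.

Now $M$ contains $\mathrm{Sym}(8)^g$ and embeds in $\mathrm{Aut}(H)$. So $M=\mathrm{Sym}(8)^g<HS^g$, contrary to maximality. ∎

**Proposition 8.3.** *There is no counterexample with $n=8$ or $9$ and $(\mathbf G,p)=(E_7,3)$.*

*Proof.* Apply Lemma 8.1 to Alt(8). The involution $t$ has positive trace on each of the simple modules $1,7,13,21,28$. So it has trace $8$ on $V$, and $24$ on $L(E_8)$.

By Lemma 4.3, $x$ lies in a root $\mathrm{SL}_3$. This subgroup centralizes the root $\mathrm{SL}_2$ that centralizes $E_7$, so it lies in $E_7$. As $H$ has no simple module of dimension $56$, this contradicts Lemma 2.2(ii). ∎

For the rest of the section $p=2$, and we use the notation of Section 4.

**Lemma 8.4.** *If $\mathrm{Alt}(8)<E_8$ and $a\ne77$, then $\mathrm{Alt}(8)$ fixes a non-zero vector of $L$.*

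*Proof.* Suppose not, and put $d=d_L(K)$. Then $m_6\ge2d$ by Lemma 3.1, so $b\ne77$ by Lemma 4.1(ii).

If $(a,b)=(-4,14)$, then $d\ge2$ by Lemma 4.1(i). Lemma 4.2 gives $L^K\subseteq(1+s)L$ and $\delta(L)\le2$. This contradicts Lemma 3.5.

There remains $(a,b)=(14,-4)$, where $m_6=2$ and $m_1=2m_{20}$. By Proposition 7.3, $L^K$ is spanned by one vector $f$. So $W\cong6$, and $W^\perp/W$ has no factor $6$.

Let $R$ be the normal four-group of $\mathrm{Alt}(\{4,5,6,7\})$, and put
$$\Sigma=(1+s)W^\perp+\sum_{1\ne g\in R}\mathrm{Tr}_{\langle g\rangle}^R\big((W^\perp)^{g}\big).$$

**Step 1: $f\notin\Sigma$.** The group $\mathrm{Alt}(\{1,2,3,8\})$ centralizes $R$, and so preserves $\Sigma$. If $f\in\Sigma$, it follows that $W_\omega\subseteq\Sigma$.

However, each involution $g\in R$ acts freely on $(W^\perp/W)_\omega$, so
$$(W^\perp_\omega)^g=W_\omega\oplus(1+g)W^\perp_\omega.$$
Since $R$ is trivial on $W_\omega$, the $\omega$-components of all the traces are $R$-norms. Thus $\Sigma_\omega=(1+s)W^\perp_\omega$, which does not contain $W_\omega$.

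**Step 2: $f\notin\mathrm{im}\,\alpha'$.** Suppose that $f=\alpha'h$. The simple Alt(8)-modules other than the projective $64$ remain simple on restriction to $K$. We may take $h$ in the principal block of Alt(8), and then $h$ generates a quotient of the Alt(8)-module $P(14)$. Also $h\in W^\perp$.

The only simple Alt(8)-modules having an extension with $14$ are $1$ and $6$ [Be]. The non-split extension $14/1=\mathfrak{sl}_4$ remains non-split on $K$. In $W^\perp/(W+kf)$ there is no factor $6$, and $\alpha'h=0$. So $h$ generates a simple module there.

Hence $f$ is the identity matrix in a $K$-submodule $\mathfrak{sl}_4$ of $W^\perp$. As $s$ acts freely on $4$, the identity is $(1+s)h'$ for a projection $h'$ of rank $2$, which has trace zero. This contradicts Step 1.

**Step 3: Contradiction.** By Step 2, $\mathrm{im}\,\alpha'\cap\mathrm{im}\,\beta'=0$, and $\beta$ is injective on $\mathrm{im}\,\alpha'$. Hence
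$$\operatorname{rank}\alpha+\operatorname{rank}\beta=2m_{20}-1,\qquad \operatorname{rank}\alpha\le\operatorname{rank}\beta\le m_{20}.$$
So the two ranks are $m_{20}-1$ and $m_{20}$.

Thus $\alpha$ is not injective on $\mathrm{im}\,\beta'$, which gives $f\in\mathrm{im}\,\beta'$. Also $\beta$ maps $\ker\alpha$ onto $L_{20}$. Therefore $f=\beta'\beta h$ with $\alpha h=0$, and $f$ spans the socle of a $K$-submodule $1/20/1$ of $W^\perp$.

This module is the principal block component of the permutation module on the cosets of $B=\mathrm{PSL}_2(5)<\mathrm{Alt}(6)$, whose character is $1+6+14'+21$. So $f$ is a trace from $B$ to $K$. Since $R$ is not conjugate to a subgroup of $B$, the Mackey formula gives $f\in\Sigma$. This contradicts Step 1. ∎

**Lemma 8.5.** *If $\mathbf G=E_8$, $p=2$ and $H$ is $\mathrm{Alt}(8)$ or $\mathrm{Alt}(9)$, then $a\ne77$.*

*Proof.* Otherwise each subgroup generated by a 3-cycle lies in a root torus, which it determines. Let $Z$ be the span of the weight spaces for the weights $\pm2$ of all these tori. Then $Z$ is $\Gamma$-stable and $0<\dim Z\le2\binom93<248$.

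The eigenspaces of $x$ are the sums of the weight spaces of its torus for $\{0\}$, $\{1,-2\}$ and $\{-1,2\}$. Since $Z$ is $x$-stable and contains the weight spaces for $\pm2$, the torus stabilizes $Z$. This contradicts Lemma 2.1(i). ∎

**Proposition 8.6.** *There is no counterexample with $n=8$ and $p=2$.*

*Proof.* For $E_8$ this follows from Lemmas 8.4 and 8.5.

Otherwise $H$ lifts to a subgroup of $E_7<E_8$. Then $c=23$, so $b\ne-4$. Also $L(E_8)$ has a trivial summand, so $s$ does not act freely on its $x$-fixed space, and $a\ne-4$ by Lemma 4.2. As $(a,b)\ne(5,5)$, one of $a$ and $b$ is $77$.

The group $H$ has no simple module of dimension $26$, $27$ or $56$, so this contradicts Lemma 2.2(i). ∎

## 9. Alt(9)

By Proposition 8.3 we may assume that $\mathbf G=E_8$.

**Proposition 9.1.** *There is no counterexample with $n=9$ and $p=3$.*

*Proof.* The factors of $L$ are $35^2,27,21^5,7^6,1^4$. Their direct sum is the restriction of $L$ to the standard subgroup $\mathrm{Alt}(9)<\mathrm{SO}_7<\mathrm{SL}_7$, where $21=\Lambda^2(7)$ and $35=\Lambda^3(7)$.

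The involution $t$ has trace $24$, so by Lemma 4.3 the element $x$ is in the same class in both embeddings. Thus $x-1$ has the same rank on $L$ as on the sum of the composition factors. It follows that every subquotient of $L$ that is an extension of $k$ splits over $\langle x\rangle$.

Let $N$ be the principal block component of $L$, which omits only the $27$. Its factors remain simple for Alt(8). Each non-trivial one is a summand of the $i$th exterior power of the permutation module of Alt(8), for some $i\in\{1,2,3\}$.

By Shapiro's lemma, the first cohomology of this power is zero for $i=1,2$. For $i=3$ it is $\mathrm{Hom}(\langle x\rangle\times\mathrm{Alt}(5),k)$, which restricts injectively to $\langle x\rangle$.

So no Alt(8)-subquotient of $N$ is a non-split extension of $k$ by a simple module. Hence $d_N(\mathrm{Alt}(8))=4$. By Lemma 3.1 the factor $7$ occurs at least eight times, a contradiction. ∎

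**Proposition 9.2.** *There is no counterexample with $n=9$ and $p=2$.*

*Proof.* The simple $H$-modules have the following multiplicities on restriction to $K=\mathrm{Alt}(7)$. The last three form the non-principal block.

| | $1$ | $8_1,8_2$ | $20,20^*$ | $26$ | $78$ | $D=8_3$ | $48$ | $160$ |
|---|---|---|---|---|---|---|---|---|
| $m_1$ | 1 | 0 | 0 | 0 | 2 | 2 | 0 | 4 |
| $m_{14}$ | 0 | 0 | 0 | 1 | 4 | 0 | 2 | 2 |
| $m_{20}$ | 0 | 0 | 1 | 0 | 1 | 0 | 0 | 6 |
| $m_6$ | 0 | 0 | 0 | 2 | 0 | 1 | 2 | 0 |

The permutation module on nine points is $1\oplus D$. So $d=d_L(\mathrm{Alt}(8))$ equals $\dim\mathrm{Hom}(D,L)$. By Lemmas 8.4 and 8.5 we have $a\ne77$ and $1\le d\le m_6$.

If $b=77$, use the permutation module $1/6/1$ of Alt(8). It gives $d_L(K)\le2d+m_6\le30$, contrary to Lemma 4.1(ii).

If $b=-4$, then $m_6=2$ and $m_{20}\le5$. Since $D$ occurs in $L$, none of $26$, $48$, $160$ does. So $4$ divides $m_{14}$, contrary to Lemma 4.1(iii).

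Hence $(a,b)=(-4,14)$. We obtain incompatible bounds for $d$. Write $L=P\oplus Q$, where $P$ is the principal block component.

**Step 1: $d\le2$ and $P^K=0$.** By Lemma 4.2, every $K$-fixed vector lies in $(1+s)L$. As in Lemma 3.5, the $\omega$-eigenspace of $D^d\subseteq Q$ therefore lies in $(1+s)Q$. This gives $\delta(Q)\ge d$.

The module $P$ has no Alt(8)-fixed vectors, so $\delta(P)\ge2d_P(K)$ by Lemma 3.5. Since $\delta(P)+\delta(Q)=\delta(L)\le2$ and $d\ge1$, the claim follows.

**Step 2: Neither $26$ nor $78$ is a submodule of $L$.** By Step 1, $m_6=4+2\delta(L)\ge6$, so $e=3$. The formulae of Section 4 then give $m_1\ge8$, $m_{14}\le4$ and $m_{20}\le5$. In particular $160$ does not occur, so $Q$ has no $K$-factor $20$.

Also $Q{\downarrow_K}$ has no trivial summand, because its fixed vectors lie in $(1+s)Q$. Hence $\ker\alpha=\mathrm{im}\,\alpha'$ on $Q$, and $\alpha'$ has rank $m_1(Q)/2$ there. On $P$ it has rank $m_1(P)/2$, by Lemma 3.4(ii).

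So $\alpha'$ has rank $m_1/2\ge m_{14}$ on $L$, and is injective. Thus $14$ is not a $K$-submodule of $L$. But it is a $K$-submodule of $26$, and also of $78$, which restricts to Alt(8) as $64\oplus14$.

**Step 3: $d\ge3$.** Let $A\cong\mathrm{Alt}(6)$ act on $\{4,\dots,9\}$, and let $Y$ be the natural module for $C(x)=A_8$. By Lemma 4.2, the subgroup Alt(5) has one trivial factor on $Y$ and four of dimension $2$. Comparing with the simple modules of $3{\cdot}\mathrm{Alt}(6)$, we find that $A$ acts with factors $4_2^2,1$.

The element $(1,2)(4,5)$ shows that $Y$ is isomorphic to a twist of its dual. There is no uniserial module $4_2/1/4_2$ or $4_2/4_2$ [Er], so $Y=4_2\oplus4_2\oplus1$.

Now $L_\omega=\Lambda^3Y$ has the summand $\Lambda^2(4_2\oplus4_2)$. As $4_2$ is symplectic, $\dim L_\omega^A\ge3$.

By Frobenius reciprocity, $L_\omega^A=\mathrm{Hom}_H(I,L)$, where $I$ is induced from the character $\omega$ of $\langle x\rangle\times A$. The ordinary character of $I$ is $8+27+28+105$. So $I$ is the direct sum of $D$ and a module whose factors are among $1$, $26$ and $78$.

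By Step 2, this second summand has no non-zero map to $L$. Therefore $d\ge3$, contrary to Step 1. ∎

## 10. Alt(10) and above

These degrees are covered by Theorem 1.1(i). Sections 5 to 9 exclude every entry of the table in that theorem, so Theorem 1 is proved. ∎

## References

[AJL] H. H. Andersen, J. Jørgensen and P. Landrock, The projective indecomposable modules of $\mathrm{SL}(2,p^n)$, *Proc. London Math. Soc.* 46 (1983).

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of finite groups*, Oxford, 1985.

[Be] D. Benson, The Loewy structure of the projective indecomposable modules for $A_8$ in characteristic 2, *Comm. Algebra* 11 (1983).

[CG] A. M. Cohen and R. L. Griess, On finite simple subgroups of the complex Lie group of type $E_8$, *Proc. Sympos. Pure Math.* 47 (1987), 367–405.

[CW] A. M. Cohen and D. B. Wales, Finite subgroups of $F_4(\mathbb C)$ and $E_6(\mathbb C)$, *Proc. London Math. Soc.* 74 (1997).

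[Cr] D. A. Craven, Alternating subgroups of exceptional groups of Lie type, *Proc. London Math. Soc.* 115 (2017), 449–501; arXiv:1509.00534.

[Er] K. Erdmann, Principal blocks of groups with dihedral Sylow 2-subgroups, *Comm. Algebra* 5 (1977).

[GLS] D. Gorenstein, R. Lyons and R. Solomon, *The classification of the finite simple groups, Number 3*, Amer. Math. Soc., 1998.

[Ke] G. Kempf, Instability in invariant theory, *Ann. of Math.* 108 (1978).

[KMR] P. B. Kleidman, U. Meierfrankenfeld and A. J. E. Ryba, $HS<E_7(5)$, *J. London Math. Soc.* 60 (1999).

[La1] R. Lawther, Jordan block sizes of unipotent elements in exceptional algebraic groups, *Comm. Algebra* 23 (1995), 4125–4156.

[La2] R. Lawther, Elements of specified order in simple algebraic groups, *Trans. Amer. Math. Soc.* 357 (2005).

[Li] A. J. Litterick, On non-generic finite subgroups of exceptional algebraic groups, *Mem. Amer. Math. Soc.* 253 (2018); arXiv:1511.03356.

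[LMS] M. W. Liebeck, B. M. S. Martin and A. Shalev, On conjugacy classes of maximal subgroups of finite simple groups, and a related zeta function, *Duke Math. J.* 128 (2005).

[LS] M. W. Liebeck and G. M. Seitz, The maximal subgroups of positive dimension in exceptional algebraic groups, *Mem. Amer. Math. Soc.* 169 (2004), no. 802.

[LSS] M. W. Liebeck, J. Saxl and G. M. Seitz, Subgroups of maximal rank in finite exceptional groups of Lie type, *Proc. London Math. Soc.* 65 (1992).

[LST] M. W. Liebeck, J. Saxl and D. M. Testerman, Simple subgroups of large rank in groups of Lie type, *Proc. London Math. Soc.* 72 (1996), 425–457.

[LSx] M. W. Liebeck and J. Saxl, On the orders of maximal subgroups of the finite exceptional groups of Lie type, *Proc. London Math. Soc.* 55 (1987), 299–330.

[Lu] G. Lusztig, Homomorphisms of the alternating group $A_5$ into reductive groups, *J. Algebra* 260 (2003), 298–322; arXiv:math/0202111.

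[MAt] C. Jansen, K. Lux, R. Parker and R. Wilson, *An atlas of Brauer characters*, Oxford, 1995.

[Ro] P. Rowley, Finite groups admitting a fixed-point-free automorphism group, *J. Algebra* 174 (1995).

[Sc] L. L. Scott, Matrices and cohomology, *Ann. of Math.* 105 (1977).

[Sp] J. Scopes, Symmetric group blocks of defect two, *Quart. J. Math. Oxford* 46 (1995).

[St] R. Steinberg, Endomorphisms of linear algebraic groups, *Mem. Amer. Math. Soc.* 80 (1968).

[Wi] R. A. Wilson, *The finite simple groups*, Springer, 2009.
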